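# A short proof that canonical extensions of manifolds with nef tangent bundle are Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that, under the weak Campana–Peternell conjecture, every canonical extension of a compact Kähler manifold with nef tangent bundle is Stein. We give a short proof. After a finite étale cover, we write down a finite holomorphic map from the canonical extension to a vector bundle over $(\mathbb C^*)^{2q}$. No earlier result on canonical extensions is used.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. The class $[\omega]\in H^1(X,\Omega^1_X)$ defines an extension and its dual,

$$0\to\Omega_X^1\to V^*\to\mathcal O_X\to0,\qquad 0\to\mathcal O_X\to V\to T_X\to0 .$$

The *canonical extension* $p\colon Z\to X$ is the preimage of the section $1$ in the total space of $V^*$. It is an affine bundle modelled on $\Omega^1_X$. Greb and Wong [GW] asked whether $Z$ is Stein exactly when $T_X$ is nef.

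We write $\mathbb P(W)$ for the bundle of hyperplanes in a vector bundle $W$, and call $W$ nef, or big, if $\mathcal O_{\mathbb P(W)}(1)$ is. The weak Campana–Peternell conjecture is the following statement.

> **(WCP)** If the tangent bundle of a Fano manifold is nef, then it is big.

**Theorem 1** (Müller [M, Theorem 0.2]). *Let $X$ be a compact Kähler manifold with nef tangent bundle. If (WCP) holds, then every canonical extension of $X$ is Stein.*

A footnote in [M] removes the hypothesis (WCP) by citing Wang's preprint [W]. That preprint now carries a notice, dated 3 December 2025, that a gap invalidates the proof of its main theorem. We therefore keep the hypothesis, exactly as in Müller's statement. We do not prove (WCP).

### Previous work

Greb and Wong [GW] proved that $Z$ is Stein for tori and for manifolds of nonnegative holomorphic bisectional curvature. Takakura [T] recently gave a direct proof under this curvature assumption, which is stronger than nefness. Höring and Peternell [HP, Theorem 1.2] proved that $Z$ is affine when $T_X$ is nef and big.

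To my knowledge, Müller's is the only previous proof of Theorem 1. It starts from the structure theorem of Demailly–Peternell–Schneider and Cao: a finite étale cover of $X$ is a flat bundle over a torus, with Fano fibre $F$. It then proceeds as follows.

1. It decomposes $Z$ as a fibre product.
2. It identifies the horizontal part of $[\omega]$ with a Kähler class on the torus, by a computation with fibre integrals.
3. It lifts the action of $\operatorname{Aut}^0(F)$ to the canonical extension of $F$, and shows that $Z$ is a fibre bundle over the canonical extension of the torus.
4. It takes a further cover to make the structure group connected.
5. It quotes [GW] for the base, [HP] for the fibre, and the Matsushima–Morimoto theorem on Stein fibre bundles for the total space.

### What is new

We start from the same structure theorem and replace all five steps by a direct proof of the following unconditional statement. A holomorphic map is *finite* if it is proper with finite fibres.

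**Theorem 2.** *Let $(X,\omega)$ be a compact Kähler manifold with Albanese map $\alpha\colon X\to A=\mathbb C^q/\Lambda$. Assume that:*

* **(a)** *the coordinate vector fields $\partial/\partial t_1,\dots,\partial/\partial t_q$ of $A$ lift to holomorphic vector fields $v_1,\dots,v_q$ on $X$;*
* **(b)** *some fibre $F$ of $\alpha$ is a point, or a connected projective manifold with nef and big tangent bundle.*

*Then $Z$ admits a finite holomorphic map to the total space of a holomorphic vector bundle over $(\mathbb C^*)^{2q}$. In particular, $Z$ is Stein.*

The idea is to lift the map $Z\to A$ in two independent ways. One lift goes to $(\mathbb C^*)^{2q}$ and comes from an integration by parts. The other is a finite map to a vector bundle over $A$ and comes from the basepoint-free theorem. Together they give the required map.

We never decompose $Z$ or $[\omega]$, and no structure group appears. The torus case and the Fano case are proved along the way, as the cases $\dim F=0$ and $q=0$.

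Several ingredients have antecedents. The absence of compact curves in $Z$ and the manifold $S$ of Step 2 are in [GW, Propositions 2.7 and 2.13]. For $q=0$, the use of the basepoint-free theorem is the argument of [HP]. The integration by parts in Step 2 is classical in the theory of holomorphic vector fields on Kähler manifolds (Lichnerowicz, Matsushima).

## 2. Results used

Besides basic Hodge theory and basic properties of nef bundles, the proof of Theorem 2 uses three textbook results.

**Basepoint-free theorem** [KM, Theorem 3.3]. If $L$ is a nef line bundle on a projective manifold $Y$ and $L\otimes K_Y^{-1}$ is nef and big, then $L^k$ is globally generated for all large $k$.

**Grauert's base change theorem** [BHPV, Theorem I.8.5]. Let $\beta\colon P\to A$ be a proper submersion of complex manifolds, with fibres $P_t$, and let $M$ be a line bundle on $P$. If $h^0(P_t,M)$ is independent of $t$, then $\beta_*M$ is a vector bundle with fibres $H^0(P_t,M)$.

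**Stein manifolds** [GR], [G]. The total space of a holomorphic vector bundle over a Stein manifold is Stein. A manifold with a finite holomorphic map to a Stein manifold is Stein. A manifold is Stein if and only if it has a smooth strictly plurisubharmonic exhaustion function.

To deduce Theorem 1 we use the same structure theorem as [M].

**Structure theorem** (Demailly–Peternell–Schneider [DPS], Cao [C]). A compact Kähler manifold with nef tangent bundle has a finite étale cover $X'$ whose Albanese map is a locally constant fibre bundle. That is, it has the form

$$X'=(\mathbb C^q\times F)/\Lambda\longrightarrow\mathbb C^q/\Lambda,\qquad \lambda\cdot(t,y)=(t+\lambda,\rho(\lambda)y),$$

for a homomorphism $\rho\colon\Lambda\to\operatorname{Aut}(F)$. The fibre $F$ is a point or a Fano manifold with nef tangent bundle.

## 3. Proof of Theorem 2

### Step 1. The form $p^*\omega$ is $\bar\partial$-exact

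If $\sigma$ is a smooth section of $Z\subset V^*$, then $\bar\partial\sigma$ is a Dolbeault representative of the extension class. After adding a smooth $(1,0)$-form to $\sigma$, we may assume $\bar\partial\sigma=\omega$. (Sign conventions do not matter, since rescaling the class does not change $Z$.) Put

$$\xi(z)=\sigma(p(z))-z\in\Omega^1_{X,p(z)}.$$

This is a smooth section of $p^*\Omega^1_X\subset\Omega^1_Z$. The tautological section $z\mapsto z$ of $p^*V^*$ is holomorphic, so

$$\bar\partial\xi=p^*\omega. \tag{1}$$

It follows that *$Z$ contains no compact curve*. Indeed, let $\nu\colon C\to Z$ be a holomorphic map from a compact connected Riemann surface. Since $\nu^*\xi$ has type $(1,0)$,

$$\int_C(p\circ\nu)^*\omega=\int_C d(\nu^*\xi)=0 .$$

Thus $p\circ\nu$ is constant. So $\nu$ maps into a fibre $\mathbb C^n$ of $p$, and is constant too.

### Step 2. The map $Z\to A$ lifts to $(\mathbb C^*)^{2q}$

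We first show that $p^*\colon H^{0,1}(X)\to H^{0,1}(Z)$ is zero.

Let $v=\sum c_jv_j$ with $c_j\in\mathbb C$. Since $v$ is holomorphic, contraction with $v$ anticommutes with $\bar\partial$. Hence the $(0,1)$-form $\iota_v\omega$ is $\bar\partial$-closed, and (1) gives

$$p^*(\iota_v\omega)=-\bar\partial\big(\xi(v)\big).$$

So it suffices to show that the classes $[\iota_{v_j}\omega]$ span $H^{0,1}(X)$. As $h^{0,1}(X)=q$, it is enough that they be linearly independent.

Suppose $\iota_v\omega=\bar\partial f$. Put $\eta_j=\alpha^*dt_j$, so that $\eta_j(v)=c_j$. Contract the identity $\eta_j\wedge\omega^n=0$ with $v$ and integrate:

$$c_j\int_X\omega^n=n\int_X\eta_j\wedge\bar\partial f\wedge\omega^{n-1}=-n\int_X d\big(f\,\eta_j\wedge\omega^{n-1}\big)=0 .$$

Thus every $c_j$ vanishes, which proves the claim.

In particular, there is a smooth map $g=(g_1,\dots,g_q)\colon Z\to\mathbb C^q$ with $\bar\partial g_j=p^*\bar\eta_j$. Let

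$$S=(\mathbb C^q\times\mathbb C^q)\big/\{(\lambda,\bar\lambda):\lambda\in\Lambda\},$$

which maps to $A$ by the first projection. The subspace $\{(t,\bar t)\}$ is a real form of $\mathbb C^{2q}$. Hence a basis of the lattice $\{(\lambda,\bar\lambda)\}$ is a complex basis of $\mathbb C^{2q}$, and

$$S\cong\mathbb C^{2q}/\mathbb Z^{2q}\cong(\mathbb C^*)^{2q}.$$

For a local lift $t$ of $\alpha\circ p$ to $\mathbb C^q$, set

$$h=[\,t,\ \bar t-g\,]\in S .$$

This does not depend on the lift. It is holomorphic because $\bar\partial\bar t_j=p^*\bar\eta_j=\bar\partial g_j$. We obtain a holomorphic map $h\colon Z\to S$ over $A$.

### Step 3. The manifold $Z$ is finite over a vector bundle on $A$

Let $P=\mathbb P(V)$ and $L=\mathcal O_P(1)$. The inclusion $\mathcal O_X\to V$ gives a section $s\in H^0(P,L)$, and

$$Z=\{s\ne0\}\subset P .$$

By (a), $\alpha$ is a surjective submersion, and so is the composite $\beta\colon P\to A$. Denote its fibres by $P_t$.

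*One fibre.* Consider the projective manifold $Y=\mathbb P(V|_F)$. We claim that $L^k|_Y$ is globally generated for some $k\geq1$. This is clear if $F$ is a point, so assume $\dim F>0$.

The normal bundle of $F$ is trivial, so $V|_F$ is a successive extension of $\mathcal O_F$, $T_F$ and $\mathcal O_F^{\oplus q}$. Therefore $V|_F$ is nef [L, Theorem 6.2.12], and it has the same determinant and total Chern class as $T_F$. By the Segre class formula,

$$\int_Y c_1(L)^{\dim Y}=\int_F c(V^*|_F)^{-1}=\int_F c(\Omega^1_F)^{-1}=\int_{\mathbb P(T_F)}c_1(\mathcal O(1))^{2\dim F-1}.$$

A nef line bundle is big exactly when its top self-intersection is positive [L, Theorem 2.2.16]. So (b) shows that $L|_Y$ is nef and big.

Since $V|_F$ has rank $n+1$ and determinant $K_F^{-1}$, we have $K_Y=L^{-(n+1)}|_Y$. The basepoint-free theorem now proves the claim.

*All fibres.* The flows of the fields $\sum c_jv_j$ cover all translations of $A$. An automorphism $\gamma$ in such a flow is homotopic to the identity. It therefore fixes $[\omega]$, so $\gamma^*V\cong V$. Hence every pair $(P_t,L|_{P_t})$ is isomorphic to $(Y,L|_Y)$.

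By Grauert's theorem, $E=\beta_*L^k$ is a vector bundle with fibres $H^0(P_t,L^k)$. By the claim, the evaluation map $\beta^*E\to L^k$ is surjective. Dually, $L^{-k}$ is a subbundle of $\beta^*E^*$.

*The map.* Define a holomorphic map over $A$ by

$$\Phi\colon Z\to E^*,\qquad \Phi(z)=s(z)^{-k}\in L_z^{-k}\subset E^*_{\beta(z)} .$$

A Hermitian metric on $E^*$ induces one on $L^{-k}$, and hence on $L$, for which $\|\Phi\|=|s|^{-k}$. For $R>0$, the set

$$\{\|\Phi\|\le R\}=\{|s|\ge R^{-1/k}\}$$

is closed in the compact manifold $P$. So $\Phi$ is proper.

Each fibre of $\Phi$ is thus a compact analytic subset of some $P_t$, and is projective by Chow's theorem. By Step 1 it contains no curve, so it is finite. Hence $\Phi$ is a finite map.

### Step 4. Conclusion

The map

$$(h,\Phi)\colon Z\longrightarrow S\times_AE^*$$

is finite because $\Phi$ is. Its target is the total space of the pullback of $E^*$ to the Stein manifold $S\cong(\mathbb C^*)^{2q}$. The target is therefore Stein, and so is $Z$. $\qquad\blacksquare$

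## 4. Proof of Theorem 1

Let $\omega$ be any Kähler form on $X$, and let $\pi\colon X'\to X$ be the cover given by the structure theorem. The fields $\partial/\partial t_j$ on $\mathbb C^q\times F$ are $\Lambda$-invariant, so they descend to $X'$. This gives (a), and (WCP) gives (b). By Theorem 2, the canonical extension $Z'$ of $(X',\pi^*\omega)$ is Stein.

Since $\pi^*\Omega^1_X=\Omega^1_{X'}$, we have $Z'=Z\times_XX'$, a finite unramified cover of $Z$. Choose a smooth strictly plurisubharmonic exhaustion $u\ge0$ of $Z'$. Then

$$z\longmapsto\sum_{z'\mapsto z}u(z')$$

is a smooth strictly plurisubharmonic exhaustion of $Z$. Hence $Z$ is Stein. $\qquad\blacksquare$

## 5. Remarks

1. As in [M], (WCP) is needed only for the single fibre $F$. The conclusion is thus unconditional whenever $T_F$ is big. This holds when $F$ is rational homogeneous, and so whenever $\dim F\le5$ (see [K] and the references there).

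2. Hypothesis (a) cannot be weakened to the requirement that $\alpha$ be a fibre bundle. If $M$ is a line bundle of negative degree on an elliptic curve, the ruled surface $\mathbb P(\mathcal O\oplus M)$ satisfies (b). Denisi and Höring [DH] show that none of its canonical extensions is Stein.
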